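\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bZ}{\bar Z}
\newcommand{\tZ}{\tilde Z}
\newcommand{\ddt}{\frac{d}{dt}}

\title{\bf Global stability of contact and rarefaction waves for compressible fluids of Korteweg type with an arbitrary adiabatic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional heat-conducting Navier--Stokes--Korteweg system with large initial data. For every adiabatic exponent $\gamma>1$, we prove that the combination of a viscous contact wave with two rarefaction waves is asymptotically stable under perturbations of any prescribed size. This answers a question of Chen and Sheng, who needed $\gamma$ close to $1$. The waves may be weak, or they may have arbitrary strength and be sufficiently spread out. Our class of coefficients contains the constant ones, and it allows any power-law capillarity when the viscosity is constant. For constant coefficients, only the contact wave needs to be weak. In particular, two rarefaction waves of any strength are then stable with no smallness assumption at all. The proof rests on a maximum principle for the specific volume and a duality estimate for the entropy mode.
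\end{abstract}

\section{Introduction}

In Lagrangian coordinates, a viscous heat-conducting gas with internal capillarity \cite{DS} is described by
\begin{equation}\label{sys}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x+K_x,\\
&\Big(C_v-\frac{\theta\kappa_{\theta\theta}v_x^2}{2v^5}\Big)\theta_t+pu_x
=\Big(\frac{\alpha\theta_x}{v}\Big)_x+\frac{\mu u_x^2}{v}+F,
\end{aligned}\right.
\end{equation}
where, as in \cite{CS},
\[
K=-\frac{\kappa v_{xx}}{v^5}+\frac{5\kappa-v\kappa_v}{2v^6}v_x^2-\frac{\kappa_\theta v_x\theta_x}{v^5},\qquad
F=\frac{\theta\kappa_\theta v_xu_{xx}}{v^5}+\frac{v\kappa_{v\theta}-\kappa_\theta}{2v^6}\theta u_xv_x^2 .
\]
The unknown $Z=(v,u,\theta)$ consists of the specific volume, the velocity and the temperature. We take $p=R\theta/v$ and $C_v=R/(\gamma-1)$, with $R>0$ and $\gamma>1$. The viscosity $\mu$, the capillarity $\kappa$ and the heat conductivity $\alpha$ are smooth positive functions of $(v,\theta)$. It is convenient to prescribe the data at a time $t_0\ge1$:
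\begin{equation}\label{data}
Z(t_0,x)=Z_0(x)=(v_0,u_0,\theta_0)(x),\qquad Z_0(\pm\infty)=Z_\pm=(v_\pm,u_\pm,\theta_\pm).
\end{equation}

For small perturbations, the stability of a weak viscous contact wave of \eqref{sys}, alone or with rarefaction waves, was studied in \cite{CX,CXM}. Han and Kim \cite{HK} recently treated small perturbations of a weak shock, a weak contact wave and a strong but initially flat rarefaction wave, for constant coefficients and $\gamma\le2$. Large solutions of the barotropic model were constructed in \cite{BH,CCDZ,GL}, among other works. For the nonisothermal model, Chen, He and Zhao \cite{CHZ} obtained large solutions for certain coefficients, and determined their asymptotic behavior when $\gamma-1$ is small.

The closest result to ours is that of Chen and Sheng \cite{CS}. They proved the stability of the rarefaction--contact--rarefaction pattern under large perturbations of $v$ and $u$. In their theorem $\gamma-1$ is small, $|\theta_+-\theta_-|=O(\gamma-1)$, the temperature perturbation is $O(\sqrt{\gamma-1})$, $\kappa_\theta$ is small, and $\mu,\kappa$ satisfy a coupling condition for all $v$. In \cite[Remark 1.2]{CS} they ask for a result with general $\gamma>1$.

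Without capillarity, such a result for weak waves is due to Huang and Wang \cite{HW}, following the small-data theorem of Huang, Li and Matsumura \cite{HLM}. Wang and Zhang \cite{WZ} extended it to power-law coefficients with a small temperature exponent in the viscosity. Li and Liu \cite{LiLiu} obtained the optimal decay rate for weak contact waves under large integrable perturbations.

In this paper we answer the question of \cite{CS}, and we also admit strong waves.

We first describe the waves. Assume that the Riemann solution of the Euler equations joins $Z_-$ to $Z_-^m$ by a 1-rarefaction wave, $Z_-^m$ to $Z_+^m$ by a contact discontinuity, and $Z_+^m$ to $Z_+$ by a 3-rarefaction wave. Any of the three may be absent. The states $Z^m_\pm=(v^m_\pm,u^m,\theta^m_\pm)$ have a common pressure $p^m$. All four states are taken in a fixed, arbitrary compact set $\cK\subset(0,\infty)\times\R\times(0,\infty)$. The strengths are
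\[
\delta^c=|\theta_+^m-\theta_-^m|,\qquad \delta=\delta^c+|v_-^m-v_-|+|v_+^m-v_+|.
\]

The viscous contact wave $Z^c=(V^c,U^c,\Theta^c)$ is given by the self-similar solution $\Theta^c(x/\sqrt t)$ (see \cite{DP}) of
\[
\Theta^c_t=(a_*(\Theta^c)\Theta^c_x)_x,\qquad \Theta^c(\pm\infty)=\theta^m_\pm,\qquad
a_*(\Theta)=\frac{p^m\alpha(R\Theta/p^m,\Theta)}{\gamma C_vR\Theta},
\]
together with $V^c=R\Theta^c/p^m$ and $U^c=u^m+Ra_*(\Theta^c)\Theta^c_x/p^m$.

The smooth rarefaction wave $Z^r_\pm$ is the point of the rarefaction curve between $Z_\pm$ and $Z^m_\pm$ at which the characteristic speed $\pm\sqrt{\gamma p/v}$ equals $w(t,x)$. Here, following \cite{MN86},
\begin{equation}\label{burgers}
w_t+ww_x=0,\qquad w(1,x)=\frac{w_r+w_l}{2}+\frac{w_r-w_l}{2}\tanh x,
\end{equation}
and $w_l\le w_r$ are the speeds at the two ends of the wave. The composite wave is
\begin{equation}\label{wave}
\bZ=(V,U,\Theta)=Z^r_-+Z^c+Z^r_+-Z^m_--Z^m_+,\qquad t\ge1 .
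\end{equation}
This is the wave of \cite{CS}, whose initial time corresponds to our $t=1$.

Next we describe the coefficients. Put $\Phi(s)=s-1-\ln s$, and fix smooth positive functions $\mu_0(v)$, $\kappa_0(v)$ and $\alpha(v,\theta)$ with the following properties.
\begin{itemize}
\item[(A)] For every $\theta_*>0$, the quotient $\alpha(v,\theta)/\min\{1,\mu_0(v)\}$ has a positive lower bound on $\{v>0,\ \theta\ge\theta_*\}$.
\item[(B)] At each of the two ends $v\to0$ and $v\to\infty$, one of the following holds:
\begin{itemize}
\item[(B1)] the integral $\int\sqrt{\kappa_0(v)\Phi(v)}\,v^{-5/2}\,dv$ diverges at that end;
\item[(B2)] near that end, $\mu_0$ has a positive lower bound and $\kappa_0/(\mu_0^2v^3)$ is monotone.
\end{itemize}
\end{itemize}
The main case is $\mu=\mu_0$, $\kappa=\kappa_0$. We also allow a weak dependence on the temperature, measured by
\[
\varepsilon_M=\|\mu-\mu_0\|_{C^2([1/M,M]^2)}+\|\kappa-\kappa_0\|_{C^2([1/M,M]^2)} .
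\]

Let $\cH=H^2(\R)\times H^1(\R)\times H^1(\R)$, and write
\[
\tZ=(\phi,\psi,\zeta)=Z-\bZ,\qquad \cD(t)=\|\tZ_x(t)\|_{\cH}^2 .
\]
We say that the data have \emph{size at most $N$} if
\begin{equation}\label{size}
\|Z_0-\bZ(t_0)\|_{\cH}\le N,\qquad v_0\ge1/N,\qquad\theta_0\ge1/N .
\end{equation}

\begin{Theorem}[Global stability for every $\gamma>1$]\label{T1}
Let $\gamma>1$, assume {\rm(A)} and {\rm(B)}, and let $N\ge1$. There are positive constants $M$, $\varepsilon_*$, $\delta_*$, $T_*$, depending only on $N$, $\cK$, $\gamma$, $R$, $\mu_0$, $\kappa_0$, $\alpha$, with the following property. Suppose that $\varepsilon_M\le\varepsilon_*$ and that either
\begin{itemize}
\item[\rm(i)] $\delta\le\delta_*$, and $t_0\ge1$ is arbitrary; or
\item[\rm(ii)] $t_0\ge T_*$, and the strengths of all three waves are arbitrary.
\end{itemize}
Then, for all data of size at most $N$, problem \eqref{sys}--\eqref{data} has a unique global solution with $\tZ\in C([t_0,\infty);\cH)$ and
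\begin{equation}\label{concl1}
M^{-1}\le v,\theta\le M,\qquad \sup_{t\ge t_0}\|\tZ(t)\|_{\cH}^2+\int_{t_0}^\infty\cD\,dt\le M .
\end{equation}
Moreover,
\begin{equation}\label{concl2}
\lim_{t\to\infty}\sup_{x\in\R}|Z(t,x)-\bZ(t,x)|=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
We compare Theorem \ref{T1} with \cite[Theorems 1.1 and 1.2]{CS}.
\begin{itemize}
\item[(1)] Case (i) removes the smallness of $\gamma-1$ and of the temperature perturbation. Case (ii) asks only that the initial slopes of the wave, which are $O(t_0^{-1/2})$, be small. For strong rarefaction waves, a small initial slope is also used in \cite{HK,NYZ}.
\item[(2)] Let $\mu_0=v^{-a}$, $\kappa_0=v^{-\beta}$ and $\alpha=\theta^b$ with $b\ge0$, up to positive factors. Then (A) and (B) hold for $a=0$ and every $\beta\in\R$. They also hold for $a>0$, $\beta\le-2$, and for $a<0$, $\beta\ge-3$.
\item[(3)] The coupling condition in \cite{CS} is, in the notation used there, ``$f\le0$ or $g=0$''. It excludes constant coefficients, for which $f=\frac23\mu\kappa v^{-8}$ and $g=3\mu\kappa$. Condition (B1) involves no coupling. The monotonicity in (B2) says only that $g$ does not change sign near the end in question.
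\item[(4)] In \cite{CS} the temperature varies little, while $\mu$ may depend strongly on it. Here the temperature may vary greatly, while $\mu$ and $\kappa$ depend weakly on it, as the viscosity does in \cite{WZ,WZhao}. In this respect our hypotheses do not contain those of \cite{CS}.
\end{itemize}
\end{Remark}

For constant coefficients, neither the strength nor the slope of the rarefaction waves has to be small.

\begin{Theorem}[Strong rarefaction waves]\label{T2}
Let $\gamma>1$, let $\mu,\kappa,\alpha$ be positive constants, and let $t_0=1$. For every $N\ge1$ there are $M,\delta_*>0$, depending only on $N$, $\cK$ and the physical constants, such that the conclusions of Theorem \ref{T1} hold for all data of size at most $N$ whenever $\delta^c\le\delta_*$.

In particular, if $\delta^c=0$, then every $Z_0\in\bZ(1)+\cH$ with $\inf v_0>0$ and $\inf\theta_0>0$ gives a global solution satisfying \eqref{concl2}.
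\end{Theorem}

\begin{Remark}
By \cite{MN86}, the waves $Z^r_\pm$ in \eqref{concl2} may be replaced by the centered rarefaction waves. We do not prove stability when the contact strength, the initial time and the size of the data are all arbitrary at once. For $\mu=\mu_0$ and $\kappa=\kappa_0$, Theorem \ref{T1}(ii) does show that any global solution satisfies \eqref{concl2} if $\|\tZ\|_{\cH}+\|(1/v,1/\theta)\|_{L^\infty}$ stays bounded along some sequence of times tending to infinity.
\end{Remark}

The proof has two parts. The first shows that a bound on the relative entropy and its dissipation implies all the pointwise and Sobolev bounds. Under (B1), $v$ is bounded by Kanel's method \cite{Ka}. Under (B2), we subtract a localized primitive of $u$ from a suitable function of $v$, and we apply a maximum principle to the difference. This builds on the representation of Kazhikhov and Shelukhin \cite{KS}, its localization by Jiang \cite{J}, and the effective-velocity argument that Burtea and Haspot \cite{BH} used for barotropic flow with $\kappa$ proportional to $\mu^2v^3$. We then estimate $v_{xx}$ with the multiplier $\sqrt{\kappa_0/v^5}\,\phi_x$. Unlike the multiplier $\mu\phi_x/v$ of \cite{CS}, it needs no coupling condition.

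The second part bounds the relative entropy. A strong contact wave produces a Gaussian-weighted quadratic term with a large coefficient. Its acoustic part is small, by a variant of the weighted estimate of \cite{HLM}. We bound its entropy part by the initial data, using a backward heat equation. For Theorem \ref{T2} we first compare the solution with a much wider rarefaction wave, and we use the capillary stress to control the regions of high density.

Section 2 collects the properties of the waves. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, and the weighted estimate is proved in the Appendix.

\medskip
\noindent{\bf Notations:} The norms of $L^2(\R)$, $L^\infty(\R)$ and $H^l(\R)$ are $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_l$. An integral without limits is taken over $x\in\R$, and $\iint$ is taken over $I\times\R$, where $I$ is the time interval under discussion. All constants may depend on $\cK,\gamma,R,\mu_0,\kappa_0,\alpha$. We use $\|g\|_\infty^2\le\|g\|\|g_x\|$ and $\|g_x\|^2\le\|g\|\|g_{xx}\|$ without comment.

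\section{Preliminaries}

For a profile $(V,U,\Theta)$ with $V,\Theta>0$, set
\begin{equation}\label{res}
P=\frac{R\Theta}{V},\qquad \bar a=\frac{\alpha(V,\Theta)}{V},\qquad G=U_t+P_x,\qquad H=C_v\Theta_t+PU_x .
\end{equation}
For the wave \eqref{wave}, we also put
\[
r=(U^r_-)_x+(U^r_+)_x,\qquad \omega=t^{-1}e^{-c_0x^2/t},\qquad \mathfrak e=e^{-c_1(t+|x|)},
\]
with small constants $c_0,c_1>0$. The following estimates are familiar from \cite{HLM,MN86}. We include the proof to show that they do not require weak waves.

\begin{Lemma}\label{Lwave}
The wave \eqref{wave} satisfies $V_t=U_x$. If $t$ is large or $\delta$ is small, depending only on the fixed quantities, then $c\le V,\Theta\le C$ and
\begin{gather*}
0\le r\le C/t,\qquad \|r\|_{L^1}\le C,\qquad |U_x-r|\le C\omega,\qquad |\bZ_x|\le C(t^{1/2}\omega+r),\\
|P_x|+|\Theta_t|\le C(\omega+r+\mathfrak e),\qquad |H|\le C(\omega+\mathfrak e),\qquad \|\bZ_{xx}\|_1\le Ct^{-3/4},\\
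\|U_{xx}\|+\|U_{xx}\|_{L^1}+\|H-(\bar a\Theta_x)_x\|_{L^1}\le C/t,\qquad \|G\|\le Ct^{-5/4}.
\end{gather*}
Moreover, $\bZ_x$, $\bZ_{xx}$, $G$ and $H$ are $O(\delta)$ in $L^2\cap L^\infty$.
\end{Lemma}

\begin{proof}
In the variable $y=x/\sqrt t$, the flux $m=a_*(\Theta^c)(\Theta^c)'$ solves $m'=-ym/(2a_*)$. Hence $\Theta^c$ is monotone, $c\le a_*\le C$, and $|m|\le C\delta^ce^{-cy^2}$. Differentiation gives
\[
|\partial_x^j(V^c,\Theta^c)|+|\partial_x^{j-1}(U^c-u^m)|\le C\delta^ct^{-j/2}e^{-c_0x^2/t},\qquad 1\le j\le4 .
\]
The contact wave alone has $G=U^c_t$ and $H=\gamma C_v\Theta^c_t=(\bar a\Theta^c_x)_x$.

For \eqref{burgers}, write $w_0=w(1,\cdot)$, $s=t-1$ and $x=y+sw_0(y)$. Then
\begin{equation}\label{char}
w_x=\frac{w_0'}{1+sw_0'},\qquad w_{xx}=\frac{w_0''}{(1+sw_0')^3},\qquad
w_{xxx}=\frac{w_0'''}{(1+sw_0')^4}-\frac{3s(w_0'')^2}{(1+sw_0')^5}.
\end{equation}
Here $w_0'$ is comparable to $(w_r-w_l)e^{-2|y|}$, and $|w_0''|+|w_0'''|\le Cw_0'$. Thus $\|w_x\|_\infty$ and the $L^1\cap L^\infty$ norms of $w_{xx}$ and $w_{xxx}$ are at most $C\min\{\delta,1/t\}$. Each $Z^r_\pm$ solves the Euler equations and is a smooth function of $w$, with $dU^r_\pm/dw\ge c$.

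Finally, divide the line at $x=\pm ct$, with $c$ small. In each of the three regions, two of the three waves differ from the adjacent intermediate states by $O(\delta\mathfrak e)$, together with their first derivatives. So the interaction terms are $O(\delta\mathfrak e)$, and the assertions follow.
\end{proof}

Section 4 uses a second profile, so we isolate the properties that the two have in common. A smooth profile $\bZ=(V,U,\Theta)$ is called \emph{$A$-admissible} on $I=[t_0,t_1]\subset[1,\infty)$ if $V_t=U_x$ and
\begin{equation}\label{adm}
\begin{gathered}
A^{-1}\le V,\Theta\le A,\qquad |U|\le A,\\
t^{1/4}\|\bZ_x\|+t^{1/2}\|\bZ_x\|_\infty+t\|(U_x,\Theta_t)\|_\infty+t^{3/4}\big(\|\bZ_{xx}\|_1+\|(G,H)\|\big)\le A .
\end{gathered}
\end{equation}
In the situation of Lemma \ref{Lwave}, the wave \eqref{wave} is admissible with a fixed $A$.

\section{Proof of Theorem \ref{T1}}

\subsection{Reformulation of the problem}

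Let $\bZ$ be an admissible profile. We define $\tZ$, $\cD$ and the size \eqref{size} relative to it, and we set
\[
k=\frac{\kappa_0}{v^5},\qquad \nu=\frac{\mu_0}{v},\qquad a=\frac\alpha v,\qquad \pi=p-P .
\]
The stress associated with $\kappa_0$ is
\[
K_0=-(kv_x)_x+\tfrac12k'v_x^2=-\sqrt k\,(\sqrt k\,v_x)_x .
\]
With
\[
\sigma_K=K-K_0,\qquad \sigma=\sigma_K+\frac{(\mu-\mu_0)u_x}{v},\qquad f=F+\frac{\theta\kappa_{\theta\theta}v_x^2}{2v^5}\theta_t,
\]
the system becomes
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\phi_t=\psi_x,\\
&\psi_t+\pi_x=(\nu u_x+K_0+\sigma)_x-G,\\
&C_v\theta_t+pu_x=Q:=(a\theta_x)_x+\mu u_x^2/v+f .
\end{aligned}\right.
\end{equation}
Note that $\sigma_K=\sigma=f=0$ when $\mu=\mu_0$ and $\kappa=\kappa_0$.

Put
\[
h=\ln\frac\theta\Theta,\qquad \xi=u_x-\frac\theta\Theta U_x=\psi_x-\frac\zeta\Theta U_x,\qquad
\eta=\frac{\psi^2}2+R\Theta\Phi\Big(\frac vV\Big)+C_v\Theta\Phi\Big(\frac\theta\Theta\Big),
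\]
and define
\[
\cE=\int\Big(\eta+\frac k2v_x^2\Big),\qquad D=\int\Big(\frac{\mu\Theta}{v\theta}\xi^2+a\Theta h_x^2\Big),\qquad B=\iint|\bZ_x|^2|\tZ|^2 .
\]

\begin{Proposition}[Local existence]\label{Ploc}
Suppose that the data have size at most $N$ and that $c_*:=C_v-\theta\kappa_{\theta\theta}v_x^2/(2v^5)\ge C_v/2$ initially. Then there is a unique local solution with $\tZ\in C(I;\cH)$, $\tZ_x\in L^2(I;\cH)$, and $v,\theta,c_*$ bounded away from zero. The length of $I$ is bounded below in terms of $A$, $N$ and the coefficients.
\end{Proposition}

This is the standard local theory; compare \cite{HL} and \cite[Proposition 3.1]{CS}. Indeed, $(v_x,u,\theta)$ solves a quasilinear second-order system. After multiplication by $\operatorname{diag}(\kappa/v^5,1,c_*/\theta)$, its leading matrix is a skew matrix plus $\operatorname{diag}(0,\mu/v,a/\theta)$. Since $(1,0,0)$ is not an eigenvector of the leading matrix, all its eigenvalues have positive real part. Maximal $L^2$ regularity and the contraction principle therefore apply, the quadratic gradient terms being controlled by $\|g^2\|\le\|g\|^{3/2}\|g_x\|^{1/2}$.

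We shall work under the a priori assumption
\begin{equation}\label{AP}
M^{-1}\le v,\theta\le M\ \text{ on }I\times\R,\qquad \sup_I\|\tZ\|_{\cH}^2+\int_I\cD\,dt\le M,
\end{equation}
where $M\ge A$. It is essential that the constants $C_0$ and $E_0$ below depend neither on $M$ nor on $I$.

\begin{Proposition}[Uniform bounds]\label{Preg}
Given $A,N,E$, there is $C_0=C_0(A,N,E)$ with the following property. Let $\bZ$ be $A$-admissible, let the data have size at most $N$, and assume \eqref{AP} and
\begin{equation}\label{Ebound}
\sup_I\cE+\int_ID\,dt\le E .
\end{equation}
If $\varepsilon_M$ is small in terms of $A,N,E,M$, then
\begin{equation}\label{reg}
C_0^{-1}\le v,\theta\le C_0,\qquad \sup_I\|\tZ\|_{\cH}^2\le C_0,\qquad \int_I\cD\,dt\le C_0(1+B).
\end{equation}
\end{Proposition}

\begin{Proposition}[Entropy bound]\label{Pent}
Let $\bZ$ be the wave \eqref{wave}, and let the data have size at most $N$. There is $E_0=E_0(N)$ such that \eqref{AP} implies
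\[
\sup_I\cE+\int_ID\,dt+B\le E_0,
\]
provided that $1/t_0$ and $\varepsilon_M$ are small in terms of $N$ and $M$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
In case (ii), take $C_0=C_0(A,N,E_0)$, and choose $M\ge2C_0(2+E_0)$ so large that \eqref{AP} holds strictly at $t_0$. Then choose $T_*$ and $\varepsilon_*$ so that Propositions \ref{Preg} and \ref{Pent} apply and \eqref{AP} forces $c_*\ge C_v/2$. These propositions improve \eqref{AP} to the same bounds with $M/2$ in place of $M$. By Proposition \ref{Ploc} and continuity, the solution is global and satisfies \eqref{concl1}.

It follows that $\int_{t_0}^\infty\|\tZ\|_\infty^4\,dt<\infty$. By \eqref{pert}, $\|\tZ(t)-\tZ(s)\|\le C|t-s|^{1/2}$ for $|t-s|\le1$. Together with the $H^1$ bound, this makes $\tZ$ uniformly continuous in time with values in $L^\infty$. Hence \eqref{concl2} holds.

In case (i), first consider intervals $I\subset[1,T]$, with $T$ to be chosen. Under \eqref{AP}, identity \eqref{id} and estimate \eqref{force} below, with the last assertion of Lemma \ref{Lwave}, give
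\[
\sup_I\cE+\int_ID\,dt+B\le 2\cE(t_0)+C(M,T)(\delta+\varepsilon_M)\le E_1(N)
\]
when $\delta$ and $\varepsilon_M$ are small in terms of $M$ and $T$. Let $N'=N+1+C_0(A,N,E_1)$, which does not depend on $T$. Choose $T$ to be the time $T_*(N')$ from case (ii), then choose $M$ large as before, and finally choose $\delta$ and $\varepsilon_M$ small. If $t_0<T$, the solution extends to time $T$, where it has size at most $N'$. Case (ii) now applies from the time $\max\{t_0,T\}$. Enlarging $M$ and decreasing $\varepsilon_*$ completes the proof.
\end{proof}

\subsection{Energy estimates}

Throughout this subsection \eqref{AP} holds. Constants written $C_M$ may depend on $M$, whereas $c$ and $C$ do not. We take $\varepsilon_M\le1$ so small that $\mu_0/2\le\mu\le2\mu_0$ and $c_*\ge C_v/2$ along the solution.

Let $J=|v_{xxx}|+|Z_{xx}|+|Z_x|^2+v_{xx}^2$. We have $|v_x|\le C_M$, and \eqref{sys} gives $|\theta_t|\le C_M(|u_x|+J)$. Therefore \eqref{adm} and \eqref{AP} yield
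\begin{equation}\label{force}
\begin{gathered}
\|J\|^2\le C_M(\cD+t^{-3/2}),\qquad |\sigma_K|+|\sigma_x|\le C_M\varepsilon_MJ,\qquad |f|\le C_M\varepsilon_M|v_x|J,\\
\int_I\big(\|\sigma_x\|^2+\|\sigma\|_\infty^2+\|f\|^2\big)dt\le C_M\varepsilon_M^2\le1 .
\end{gathered}
\end{equation}
For $\|\sigma\|_\infty$ we used $|\sigma|\le C_M\varepsilon_M(|u_x|+|v_{xx}|+|v_x||Z_x|)$.

\begin{Lemma}[Relative entropy identity]
With $\Pi=\Phi(p/P)+\gamma\Phi(v/V)$, we have
\begin{equation}\label{id}
\begin{aligned}
\cE'+D+\int PU_x\Pi=\int\Big\{&-\frac\mu vU_x\xi-a\Theta_xh_x-G\psi+H\Big[(\gamma-1)\Phi\Big(\frac vV\Big)-h\Big]\\
&+kv_xU_{xx}+\frac12k'v_x^2U_x-\sigma_K\psi_x+\frac{f\zeta}\theta\Big\}.
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
The computation follows \cite{CS,HLM}. Let $s=C_v\ln\theta+R\ln v$, and let $\bar s$ be its value on the profile. Then $\theta s_t=Q$, $\Theta\bar s_t=H$ and $\eta=\psi^2/2+C_v\zeta+P\phi-\Theta(s-\bar s)$. Hence
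\[
\eta_t=\psi\psi_t-\pi\psi_x+\frac{\zeta}{\theta}Q+\big[-\pi U_x+P_t\phi-\Theta_t(s-\bar s)\big].
\]
Since $VP_t=(\gamma-1)H-\gamma PU_x$ and $C_v\Theta_t=H-PU_x$, the bracket equals
\[
-PU_x\Pi+H[(\gamma-1)\Phi(v/V)-h].
\]
Now integrate in $x$, use \eqref{pert}, and observe that
\begin{gather*}
-\frac{\mu u_x\psi_x}v+\frac{\zeta\mu u_x^2}{v\theta}=-\frac{\mu\Theta}{v\theta}\xi^2-\frac\mu vU_x\xi,\qquad
a\theta_x\Big(\frac\Theta\theta\Big)_x=-a\Theta h_x^2-a\Theta_xh_x,\\
-\int K_0\psi_x=-\ddt\int\frac k2v_x^2+\int\Big(kv_xU_{xx}+\frac12k'v_x^2U_x\Big).\qedhere
\end{gather*}
\end{proof}

For the next lemma and for Proposition \ref{Pent}, $\bZ$ is the wave \eqref{wave}, and $C$ may depend on $N$. We write $o(1)$ for any quantity bounded by $C_M(t_0^{-c}+\varepsilon_M)$, and we put $d=\cD^{1/2}+t^{-1/2}$. By H\"older's inequality and \eqref{AP},
\begin{equation}\label{rule}
\int_It^{-i}d^{\,j}\,dt=o(1)\qquad\text{if }0\le j\le2\text{ and }i+j/2>1 .
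\end{equation}
Since $\|\tZ\|_\infty\le C_Md^{1/2}$, it follows that
\begin{equation}\label{quartic}
\iint\omega|\tZ|^4\le C_M\int_It^{-1}d\,dt=o(1).
\end{equation}

\begin{Lemma}[Weighted estimate]\label{Lweight}
If $1/t_0$ and $\varepsilon_M$ are small in terms of $N$ and $M$, then
\[
X:=\iint\omega|\tZ|^2\le C .
\]
\end{Lemma}

The proof is given in the Appendix.

\begin{proof}[Proof of Proposition \ref{Pent}]
Since $|\bZ_x|^2\le C(\omega+t^{-2})$, we have $B\le CX+o(1)$. We estimate the terms of \eqref{id} by means of Lemma \ref{Lwave}.

In the viscous term, replace $\mu/v$ by its value on the profile and $\xi$ by $\psi_x$, and integrate the resulting term by parts. Since $\|U_{xx}\|_{L^1}+\|U_x\bZ_x\|_{L^1}\le C/t$, this gives
\[
\Big|\int\frac\mu vU_x\xi\Big|\le C_Mt^{-1}(\|\tZ\|_\infty+\|\psi_x\|)\le C_Mt^{-1}(d^{1/2}+d).
\]
With $H_1=H-(\bar a\Theta_x)_x$, the thermal terms satisfy
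\[
-\int(a\Theta_xh_x+Hh)=-\int\big((a-\bar a)\Theta_xh_x+H_1h\big)
\le\frac D2+\int\frac{(a-\bar a)^2}{2a\Theta}\Theta_x^2+C_Mt^{-1}d^{1/2}.
\]
By separating the cases $|\tZ|\le1/(2A)$ and $|\tZ|>1/(2A)$, we see that
\[
\Pi+\frac{(a-\bar a)^2}{a}\le C|\tZ|^2+C_M|\tZ|^4 .
\]
We drop the term $Pr\Pi\ge0$ on the left of \eqref{id}. The terms $P(U_x-r)\Pi$, $H\Phi(v/V)$ and $(a-\bar a)^2\Theta_x^2/a$ then contribute at most $CX+o(1)$ after integration in time, by \eqref{quartic}. Next,
\[
\int\big(|G\psi|+|kv_xU_{xx}|+|k'v_x^2U_x|\big)\le C_M(t^{-5/4}+t^{-1}d).
\]
Finally, \eqref{force} gives $\iint(|\sigma_K\psi_x|+|f\zeta|/\theta)\le C_M\varepsilon_M(1+B)^{1/2}$. Using \eqref{rule} and Lemma \ref{Lweight}, we obtain
\[
\cE(t)+\frac12\int_{t_0}^tD\le\cE(t_0)+CX+o(1)\le C.\qedhere
\]
\end{proof}

We turn to Proposition \ref{Preg}. In the rest of this section, $\bZ$ is any $A$-admissible profile, \eqref{Ebound} holds, and $c,C$ may depend on $A,N,E$. Let
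\[
S(t)=\{x:\ (v/V,\theta/\Theta)\notin[3/4,4/3]^2\}.
\]
The bound on $\cE$ gives, for every measurable set $O$,
\begin{equation}\label{basic}
\|\psi\|+\|\sqrt k\,v_x\|+|S(t)|\le C,\qquad \int_O(v+\theta)\le C(1+|O|).
\end{equation}

\begin{Lemma}\label{Lv}
We have $c\le v\le C$. Moreover $\sup_x\theta\le C(1+D)$, and there is $d_0\ge c$ such that
\begin{equation}\label{goodtime}
D(t)\le d_0\quad\Longrightarrow\quad \Theta/2\le\theta\le2\Theta\ \text{ at time }t .
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: ends satisfying {\rm(B1)}.} For $v\notin[1/(2A),2A]$ we have $\Phi(v)\le C\Phi(v/V)$. Hence
\[
\int_{\{v\notin[1/(2A),2A]\}}\sqrt{k(v)\Phi(v)}\,|v_x|\le C .
\]
So $v$ stays a fixed distance away from any end at which (B1) holds. Near any other end, $\mu_0\ge c$. By (A), we thus have $\alpha\ge c$ wherever $\theta\ge\Theta/2$.

\emph{Step 2: the temperature.} If $|h|>\ln2$ somewhere, then $|h|$ crosses $[\ln(4/3),\ln2]$ on a subset of $S(t)$. Therefore
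\[
\ln\frac32\le CD^{1/2}\Big(\int_{S(t)}v\Big)^{1/2}\le CD^{1/2},
\]
which proves \eqref{goodtime}. Integrating $(e^{h/2})_x$ over $\{h>\ln2\}$ gives, in the same way,
\begin{equation}\label{thetasup}
\sup_x\theta\le C+CD\int_{S(t)}v\theta\le C+CD\sup_xv .
\end{equation}
It remains to keep $v$ away from an end at which (B1) fails.

\emph{Step 3: a localized primitive of $u$.} Fix $b\in C_c^\infty(0,\infty)$ with $0\le b\le1$ and $b=1$ on $[1/(2A),2A]$. For a large $\ell$, fix a smooth $\rho\ge0$ supported in $[-\ell,\ell]$, with $\int\rho=1$, $\rho\le1/\ell$ and $|\rho'|\le C/\ell^2$. Suppressing $t$, define
\begin{gather*}
Y(x,y)=\int_y^xb(v(x'))\,dx',\qquad \langle g\rangle(x)=\int\rho(Y)\,b(v(y))\,g(y)\,dy,\\
\Psi(x)=\int\Big(\mathbf 1_{\{y<x\}}-\int_{-\infty}^{Y(x,y)}\rho\Big)u(y)\,dy .
\end{gather*}
Since $|Y|\ge|x-y|-C$, both kernels vanish for $|x-y|>\ell+C$. Also $\langle1\rangle=1$ and $|\Psi|\le C\ell$. We have
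\[
\Psi_x=u-b(v(x))\int\rho(Y)u(y)\,dy,
\]
so that
\begin{equation}\label{Psixx}
\Psi_{xx}=u_x\qquad\text{wherever }v\notin\operatorname{supp}b .
\end{equation}
The momentum equation reads $u_t=\Sigma_x$, with $\Sigma=\nu u_x+K_0+\sigma-p$. It gives
\[
\Psi_t=\Sigma-\langle\Sigma\rangle-\int\rho(Y)Y_t\,u(y)\,dy .
\]

For $\ell$ large, the set $S(t)$ carries at most half of the mass of the average $\langle\cdot\rangle$. By \eqref{basic}, therefore, $4c_2\le\langle p\rangle\le C$, with $c_2>0$ independent of $\ell$. Integration by parts in $K_0=-(kv_x)_x+k'v_x^2/2$ gives $|\langle K_0\rangle|\le C/\ell$, because only values $v\in\operatorname{supp}b$ occur. We fix $\ell$ so that $|\langle K_0\rangle|\le c_2$.

On any set $O$ of bounded measure on which $v\in\operatorname{supp}b$, the identity $u_x=\xi+\theta U_x/\Theta$ and \eqref{basic} give
\[
\int_O|u_x|\le C(D^{1/2}+1/t).
\]
This bounds both $\langle\nu u_x\rangle$ and $Y_t=\int_y^xb'(v)u_x$. By Young's inequality,
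\begin{equation}\label{Psit}
\Psi_t=\nu u_x+K_0-p+\mathcal R,\qquad 2c_2-m(t)\le\mathcal R\le C+m(t),
\end{equation}
where $m=C(D+t^{-2}+\|\sigma\|_\infty^2)$ satisfies $\int_Im\le C$.

\emph{Step 4: the maximum principle.} Consider an end at which (B1) fails, so that (B2) holds. The monotone function $\varrho=k/\nu^2=\kappa_0/(\mu_0^2v^3)$ tends to zero at this end. Otherwise $\sqrt k\ge c/v$ there, and (B1) would hold. Near this end, put
\[
\lambda=\frac\nu2\big(1+\sqrt{1-4\varrho}\big),\qquad\text{so that}\qquad \lambda+\frac k\lambda=\nu,\qquad\lambda\ge\frac cv .
\]
The quotient $k/\lambda^2$ is an increasing function of $\varrho$. Thus $(k/\lambda^2)'\le0$ if the end is $\infty$, and $(k/\lambda^2)'\ge0$ if it is $0$.

Extend $\lambda$ to a smooth positive function on $(0,\infty)$, let $\Lambda$ be a primitive, and set $\Xi=\Lambda(v)-\Psi$. We have
\[
-K_0=\frac k\lambda\Lambda(v)_{xx}+\frac{\lambda^2}2\Big(\frac k{\lambda^2}\Big)'v_x^2 .
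\]
Hence \eqref{Psixx} and \eqref{Psit} show that, wherever $v$ is close enough to the end,
\begin{equation}\label{Xi}
\Xi_t=\frac k\lambda\Xi_{xx}+\frac{\lambda^2}2\Big(\frac k{\lambda^2}\Big)'v_x^2+p-\mathcal R .
\end{equation}
The functions $\sup_x\Xi$ and $\inf_x\Xi$ are absolutely continuous in time. For almost every $t$, their derivatives equal $\Xi_t$ at any point where they are attained, and $\Xi(t,\cdot)$ is $C^2$ in the region where \eqref{Xi} holds.

Suppose that the end is $\infty$ and that $\sup_x\Xi$ exceeds a large constant. Since $\Psi$ is bounded and $\phi$ vanishes at infinity, the supremum is attained at a point $x_*$ where $v$ is large. There
\[
\Lambda(\sup v)-\Lambda(v(x_*))\le2\|\Psi\|_\infty,
\]
so $\sup v\le Cv(x_*)$. By \eqref{thetasup}, $p(x_*)\le c_2+CD$. Thus \eqref{Xi} gives $(\sup_x\Xi)'\le CD+m$ whenever $\sup_x\Xi$ is large. The right side is integrable, so $\Xi\le C$ and $v\le C$.

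Suppose that the end is $0$ and that $\inf_x\Xi$ is very negative. The infimum is then attained where $v$ is small. If $D\le d_0$, then \eqref{goodtime} shows that $p$ exceeds the constant $C$ of \eqref{Psit} at that point. If $D>d_0$, that constant is at most $CD/d_0$. In both cases $(\inf_x\Xi)'\ge-CD-m$. Hence $\Xi\ge-C$ and $v\ge c$.
\end{proof}

From now on $\|\phi\|_1\le C$. Call a time $s$ \emph{regular} if $s=t_0$ or $D(s)\le d_0$. At regular times $c_3\le\theta\le C_3$, where we may assume $c_3\le1/(2A)$ and $C_3\ge2A$. By \eqref{Ebound}, every $t\in I$ lies in $[s,s+T_1]$ for some regular $s$, with $T_1=1+E/d_0$.

\begin{Lemma}\label{Llow}
We have $\theta\ge c$.
\end{Lemma}

\begin{proof}
Completing the square in \eqref{pert} gives
\[
C_v\theta_t-(a\theta_x)_x\ge-C_4\theta^2+f .
\]
For a regular time $s$, let $\underline\theta(t)$ solve $C_v\underline\theta'=-C_4\underline\theta^2$ with $\underline\theta(s)=c_3$. Then $\underline\theta\ge c$ on $[s,s+T_1]$. Testing with $g=(\underline\theta-\theta)_+$ yields $C_v\ddt\|g\|\le\|f\|$, so $\|g\|\le C_M\varepsilon_M$ on this interval. Since $\|g_x\|\le C_M$, we get $\|g\|_\infty\le C_M\varepsilon_M^{1/2}$. For small $\varepsilon_M$ this implies $\theta\ge\underline\theta/2$.
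\end{proof}

By (A), we now have $a\ge c$ everywhere. We shall use the uniform Gronwall lemma in the following form. If $y'\le g_1y+g_2$ with $y,g_1,g_2\ge0$, if $y(t_0)\le C$, and if the integrals of $y,g_1,g_2$ over all intervals of length at most one are bounded, then $y$ is bounded.

\begin{Lemma}\label{Lup}
Let $W=(\psi,\phi_x)$. Then $\|W_x\|\le C$ and $\theta\le C$. Moreover, $\int_{I'}\|W_{xx}\|^2dt\le C$ for every interval $I'\subset I$ of length at most one.
\end{Lemma}

\begin{proof}
\emph{Step 1: local integrability of $\|W_x\|^2$.} We have $\zeta^2\le C(1+\theta)\Phi(\theta/\Theta)$, and hence
\[
\|\zeta\|^2+\|\pi\|^2\le C(1+D).
\]
Testing the momentum equation with $\psi$ gives
\[
\ddt\int(\psi^2+kv_x^2)+c\|\psi_x\|^2\le C(1+\|\pi\|^2+\|\sigma_x\|^2).
\]
Therefore $\int_{I'}\|\psi_x\|^2\le C$.

Next let $y=\sqrt k\,\phi_x$. Then
\[
y_t=(\sqrt k\,\psi_x)_x+(\sqrt k)'(U_x\phi_x-V_x\psi_x),\qquad K_0=-\sqrt k\,y_x-\sqrt k\,(\sqrt k\,V_x)_x .
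\]
Testing the momentum equation with $y$ gives
\begin{equation}\label{yid}
\begin{aligned}
\int\big(\sqrt k\,y_x^2-\pi_xy\big)={}&\ddt\int\psi y+\int\sqrt k\,\psi_x^2+\int\big(\nu\psi_x-\sqrt k(\sqrt k\,V_x)_x\big)y_x\\
&+\int\big(G-(\nu U_x)_x-\sigma_x\big)y-\int(\sqrt k)'\psi\,(U_x\phi_x-V_x\psi_x).
\end{aligned}
\end{equation}
Here $\|\psi\|+\|y\|\le C$ and $|\int\pi_xy|\le\|\pi\|\|y_x\|$. It follows that $\int_{I'}\|y_x\|^2\le C$. Since
\begin{equation}\label{phixx}
\|\phi_{xx}\|\le C\|y_x\|+C\|v_x\|\|y\|_\infty\le C\|y\|_1,
\end{equation}
we obtain $\int_{I'}\|W_x\|^2\le C$.

\emph{Step 2: a differential inequality for $W_x$.} Write $\psi_t=\nu\psi_{xx}-k\phi_{xxx}+r_1$, where
\[
r_1=-\pi_x-G+\sigma_x+\nu U_{xx}-kV_{xxx}+\nu'v_xu_x-2k'v_xv_{xx}-\tfrac12k''v_x^3 .
\]
Since $\|v_x\|\le C$, we have
\[
\|r_1\|\le C\big(\|\pi_x\|+\|\sigma_x\|+\|W_x\|+\|W_x\|_\infty+t^{-3/4}\big).
\]
Testing with $-\psi_{xx}$ and with $\phi_{xxx}$ gives, respectively,
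\begin{gather*}
\frac12\ddt\int(\psi_x^2+k\phi_{xx}^2)+\int\nu\psi_{xx}^2=\int\Big(\frac12k'u_x\phi_{xx}^2-k'v_x\phi_{xx}\psi_{xx}-r_1\psi_{xx}\Big),\\
-\ddt\int\psi_x\phi_{xx}+\int k\phi_{xxx}^2=\|\psi_{xx}\|^2+\int(\nu\psi_{xx}+r_1)\phi_{xxx}.
\end{gather*}
As $\|W_x\|^2\le C\|W_{xx}\|$, the two cubic terms are bounded by $C\|W_x\|_\infty\|W_{xx}\|+C\|W_x\|^2$. For a small fixed $\epsilon>0$, the functional
\[
\mathcal W=\int(\psi_x^2+k\phi_{xx}^2-\epsilon\psi_x\phi_{xx})
\]
is comparable to $\|W_x\|^2$. Young's inequality now yields
\begin{equation}\label{Wineq}
\mathcal W'+c\|W_{xx}\|^2\le C\big(\|W_x\|^2+\|\pi_x\|^2+\|\sigma_x\|^2+t^{-3/2}\big).
\end{equation}

\emph{Step 3: high temperatures.} As in Li and Liang \cite{LL}, we use the truncation $n=(\theta-2A)_+$. It vanishes outside $S(t)$, so $\|n\|_\infty\le C\|n_x\|$. On $\{\theta\le2A\}$ we have $|\theta_x|\le C(|h_x|+|\Theta_x|)$. Consequently
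\[
\|\pi_x\|^2\le C(1+D+\|n_x\|^2).
\]
Testing the temperature equation with $n$ gives
\[
\ddt\|n\|^2+c\|n_x\|^2\le C\|n\|_\infty\big(1+\|W_x\|^2+\|n\|^2+\|f\|\big).
\]
Apply Young's inequality and add a large multiple of the result to \eqref{Wineq}. For $\mathcal Y=1+\mathcal W+C\|n\|^2$ we get
\[
\mathcal Y'+c\|W_{xx}\|^2\le C\mathcal Y^2+C(D+\|\sigma_x\|^2+\|f\|^2).
\]
Step 1 and $\|n\|\le\|\zeta\|$ give $\int_{I'}\mathcal Y\le C$. By the uniform Gronwall lemma, $\mathcal Y\le C$, and then $\int_{I'}\|W_{xx}\|^2\le C$.

Finally, Lemma \ref{Llow} gives
\[
C_v\theta_t-(a\theta_x)_x\le m_1(t)\theta+f,\qquad m_1=C(1+\|u_x\|_\infty^2),\qquad\int_{I'}m_1\le C .
\]
For a regular time $s$, let $C_v\overline\theta'=m_1\overline\theta$ with $\overline\theta(s)=C_3$. Then $\overline\theta\le C$ on $I\cap[s,s+T_1]$. Testing with $(\theta-\overline\theta)_+$ and arguing as in Lemma \ref{Llow}, we find $\theta\le\overline\theta+C_M\varepsilon_M^{1/2}\le C$.
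\end{proof}

\begin{proof}[Proof of Proposition \ref{Preg}]
It remains to bound $\|\zeta_x\|$ and $\int_I\cD$. We now know that $\|\tZ\|\le C$. The identities $\psi_x=\xi+\zeta U_x/\Theta$ and $\zeta_x=\theta h_x+\zeta\Theta_x/\Theta$ give
\begin{equation}\label{grad}
\|(\psi_x,\zeta_x)\|^2\le CD+C\int|\bZ_x|^2|\tZ|^2 .
\end{equation}

Put $q=a\zeta_x$. Then
\[
C_v\zeta_t=q_x+r_2,\qquad r_2=(a\Theta_x)_x-H-p\psi_x-\pi U_x+\mu u_x^2/v+f,
\]
and
\[
q_t=(a\zeta_t)_x+a_v(u_x\zeta_x-v_x\zeta_t)+a_\theta(\Theta_t\zeta_x-\Theta_x\zeta_t).
\]
Test the last equation with $q$ and use $\|v_x\|_\infty+\|u_x\|\le C$. This gives
\begin{equation}\label{qineq}
\ddt\|q\|^2+c\|q_x\|^2\le C(1+\|\psi_x\|_\infty)\|q\|^2+C\big(\|\phi_x\|^2+\|\psi_x\|_1^2+\|f\|^2+t^{-3/2}\big).
\end{equation}
By \eqref{grad}, Lemma \ref{Lup} and the uniform Gronwall lemma, $\|\zeta_x\|\le C$.

We now integrate over all of $I$. First, \eqref{grad} gives $\int_I\|(\psi_x,\zeta_x)\|^2\le C(1+B)$. In \eqref{yid} we use
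\[
-\int\pi_xy\ge c\|\phi_x\|^2-C\|\zeta_x\|^2-C\int|\bZ_x|^2|\tZ|^2,
\]
together with
\[
\|(\sqrt k\,V_x)_x\|^2+\|(\nu U_x)_x\|^2\le C\big(t^{-3/2}+t^{-1}\|\phi_x\|\big).
\]
With \eqref{phixx}, this yields $\int_I\|\phi_x\|_1^2\le C(1+B)$. The same bound then follows for $\int_I\|\pi_x\|^2$, next for $\int_I\|W_{xx}\|^2$ by \eqref{Wineq}, and finally for $\int_I\|q_x\|^2$ by \eqref{qineq}. Since
\[
\|\zeta_{xx}\|\le C\|q_x\|+C\|a_x\|\|q\|_\infty\le C\|q\|_1,
\]
we have proved \eqref{reg}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Here $\mu,\kappa,\alpha$ are constants, so $k=\kappa v^{-5}$ and $\sigma_K=\sigma=f=0$. We prove the following claim.

\medskip
\noindent\emph{There is $N'=N'(N)$ such that, for every $T>1$, the solution exists on $[1,T]$ and has size at most $N'$ at time $T$, provided that $\delta^c$ is small in terms of $N$ and $T$.}
\medskip

Theorem \ref{T2} then follows by taking $T=T_*(N')$ and applying Theorem \ref{T1}(ii). In this section $c$ and $C$ may depend on $N$, but not on the parameters $L,\epsilon,T,M$.

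\medskip
\emph{Step 1: a wide profile.} Following \cite{MN92}, we use algebraic tails. Let $\hat w(s,y)$ solve the Burgers equation for $s\ge0$, with limits $w_l,w_r$ and
\[
\hat w_y(0,y)=\hat\delta\,(1+y^2)^{-3}.
\]
Thus $\hat\delta$ is a fixed multiple of $w_r-w_l$. Formulas \eqref{char} give
\[
0\le\hat w_y\le\frac C{1+s},\qquad |\hat w_{yy}|\le C\hat w_y,\qquad
\|\hat w_{yy}\|_1\le C\hat\delta(1+\hat\delta s)^{-13/12}.
\]
The integral of the last bound over $s\ge0$ is bounded independently of $\hat\delta$.

For $L\ge1$, let $\hat Z_\pm$ be the rarefaction waves built from $\hat w(s,y)$ with $s=s_0+t/L$ and $y=x/L$. On the half-line $\pm x\le0$, the characteristics give
\[
|\hat Z_\pm-Z^m_\pm|+L|(\hat Z_\pm)_x|\le C(s+|y|)^{-5}.
\]
Until the end of Step 3, $\bZ$ denotes the profile \eqref{wave} with $\hat Z_\pm$ in place of $Z^r_\pm$. We fix $s_0$ so large, and take $\delta^c$ so small, that $c\le V,\Theta\le C$.

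Put $\hat Z=\hat Z_-+\hat Z_+$, and let $r=\hat U_x$ be the derivative of its velocity component. Then
\begin{equation}\label{wide}
\begin{gathered}
0\le r\le\frac C{L+t},\qquad |\hat Z_x|\le Cr,\qquad |r_x|+|r_t|\le\frac CLr,\\
\int_1^\infty\big(\|\hat Z_{xx}\|+\|\hat Z_{xx}\|_\infty+\|r^2\|+\|r\|_\infty^2\big)dt\le C .
\end{gathered}
\end{equation}
Up to terms that are $O(\delta^c)$ in $L^2\cap L^\infty$, the derivatives of $\bZ$ are those of $\hat Z$, and $|G|+|H|$ is bounded by $g_L=CL^{-1}(s+|y|)^{-5}$. Note that
\begin{equation}\label{gL}
\int_1^\infty\|g_L\|\,dt\le C\sqrt L,\qquad \int_1^\infty\|g_L\|_\infty\,dt\le C .
\end{equation}
If $\delta^c\le1/T$, the profile is therefore $A$-admissible on $[1,T]$, with $A=A(L)$ independent of $T$.

By the $L^1$ contraction property of the Burgers equation, this profile differs from the wave \eqref{wave} by at most $C\sqrt L$ in $\cH$, uniformly in $t$. In particular, $\cE(1)\le CL$.

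\medskip
\emph{Step 2: the entropy inequality.} Assume \eqref{AP} on $I=[1,t_1]\subset[1,T]$. In \eqref{id}, the $O(\delta^c)$ terms contribute at most $C_{M,L}\delta^c$; we omit this error until the end of the step. Two favorable terms are available on the left:
\begin{equation}\label{good}
\int Pr\Pi\qquad\text{and}\qquad\frac{5\kappa}2\int rv^{-6}v_x^2 .
\end{equation}
We shall use $|h|\le C(\sqrt\eta+\eta)$, and the fact that $\Pi\ge c(1+p+v)$ on $S(t)$. The terms containing $G$ and $H$ are bounded by
\[
C\|g_L\|\cE^{1/2}+C\|g_L\|_\infty\cE .
\]

In the viscous and thermal terms, write $1/v=1/V+(1/v-1/V)$. After an integration by parts, the parts containing $1/V$ satisfy
\[
\Big|\int\frac\mu Vr\xi\Big|+\Big|\int\frac\alpha V\hat\Theta_xh_x\Big|\le C\int(|\hat Z_{xx}|+r^2)(\sqrt\eta+\eta).
\]
For the rest of the viscous term we use
\[
\Big(\frac1V-\frac1v\Big)\xi=\partial_t\Phi\Big(\frac vV\Big)+\frac1V\Big(\frac vV-1\Big)\Big(1-\frac pP\Big)U_x .
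\]
The coefficient of $U_x$ is at most $C(\Pi+\eta)$ in absolute value. By \eqref{wide},
\[
\mu\int r\Big(\frac1V-\frac1v\Big)\xi\le\mu\ddt\int r\Phi\Big(\frac vV\Big)+\frac CL\int r\Pi+C\|r\|_\infty^2\cE .
\]

The remaining terms contain negative powers of $v$. For a small $\epsilon>0$, put $n=(v^{-2}-\epsilon^{-2})_+$. The second term of \eqref{good} is at least $\frac{5\kappa}8\int rn_x^2$. Since $v(1/v-1/V)^2\le C_\epsilon\Pi+Cn^{1/2}$, and $\Pi\ge c$ where $n>0$, Young's inequality gives
\[
\Big|\int\alpha\Big(\frac1v-\frac1V\Big)\hat\Theta_xh_x\Big|
\le\frac D2+\frac1{L^2}\int rn^2+C_\epsilon L^{-2/3}\int r\Pi .
\]
On $\{v<\epsilon\}$ we have $v^{-5}v_x=-\frac12(n+\epsilon^{-2})n_x$. Therefore
\[
\Big|\int kv_xr_x\Big|\le C_\epsilon\|r_x\|\cE^{1/2}+\frac\kappa4\int rn_x^2+\frac C{L^2}\int rn^2+\frac{C_\epsilon}{L^2}\int r\Pi .
\]

Take $L$ large in terms of $\epsilon$. The terms with $r\Pi$ are then absorbed by \eqref{good}, and
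\[
\hat\cE=\cE-\mu\int r\Phi(v/V)
\]
lies between $\cE/2$ and $\cE$. We arrive at
\begin{equation}\label{wideineq}
\hat\cE'+\frac D2+\frac\kappa4\int rn_x^2\le\frac C{L^2}\int rn^2+m_1\hat\cE^{1/2}+m_2\hat\cE+C_{M,L}\delta^c .
\end{equation}
By \eqref{wide} and \eqref{gL}, the functions $m_1,m_2\ge0$ satisfy
\[
\int_1^\infty m_1\le C\sqrt L+C_\epsilon\le2C\sqrt L,\qquad \int_1^\infty m_2\le C .
\]

\medskip
\emph{Step 3: closing the estimate.} Assume $C_{M,L}T\delta^c\le1$. As long as the first term on the right of \eqref{wideineq} is absorbed by the left side, Gronwall's inequality gives
\begin{equation}\label{CL}
\sup\cE+\int D\,dt\le C_1L,
\end{equation}
where $C_1$ is independent of $L,\epsilon,T,M$.

As long as $\cE\le2C_1L$, the set $\{v<\epsilon\}$ has measure at most $\beta L$, where $\beta=CC_1/|\ln\epsilon|$. Poincar\'e's inequality on its components and \eqref{wide} give
\[
\|\sqrt r\,n\|\le\beta L\|(\sqrt r\,n)_x\|\le\beta L\|\sqrt r\,n_x\|+C\beta\|\sqrt r\,n\| .
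\]
(Either $r>0$ everywhere, or $r\equiv0$ and there is nothing to absorb.) For small $\beta$, it follows that
\[
L^{-2}\int rn^2\le4\beta^2\int rn_x^2 .
\]
We fix $\epsilon$, depending on $C_1$, so that the absorption takes place, and then we fix $L$. By continuity, \eqref{CL} holds on all of $I$.

Proposition \ref{Preg} now gives \eqref{reg}, with a constant $C_0$ that is independent of $T$ and $M$. Since $B\le A^2C_0T$, we can choose $M$ in terms of $C_0$ and $T$ so that \eqref{AP} is strictly improved. We choose $\delta^c$ last. The solution then extends to $[1,T]$.

\medskip
Relative to the original wave \eqref{wave}, the size of the solution at time $T$ is at most $N'=C_0+C_0^{1/2}+C\sqrt L$. This proves the claim, and with it Theorem \ref{T2}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lweight}]
We keep the notation $d$ and $o(1)$ of Section 3.2, and we put $\tau=\mu u_x/v+K$. Then
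\begin{equation}\label{mom}
\psi_t+\pi_x=\tau_x-G .
\end{equation}
By Lemma \ref{Lwave}, \eqref{AP} and \eqref{force},
\begin{equation}\label{dbound}
\|(u_x,\pi_x,p_x,\tau,J)\|+\big\||Z_x||\tZ|\big\|\le C_Md .
\end{equation}

\emph{Step 1: the acoustic part.} Let $\bar c=\gamma P/V$. The pressure perturbation satisfies
\[
\pi_t+\bar c\psi_x=\frac{\gamma-1}v(a\zeta_x)_x+r_3,
\]
where
\[
r_3=\Big(\bar c-\frac{\gamma p}v\Big)u_x+\frac{\gamma-1}v\Big((a\Theta_x)_x+\frac{\mu u_x^2}v+f\Big)-\frac{\gamma-1}VH .
\]
From \eqref{force}, \eqref{dbound} and $t^{-3/4}\le d^{3/2}$, we get $\|\psi r_3\|_{L^1}\le C_M(d^{3/2}+d^2)$.

For a constant $\Gamma\ge1$, define
\[
\chi=t^{-1/2}\exp\Big(\Gamma\int_{-\infty}^{x/\sqrt t}e^{-c_0y^2}dy\Big),\qquad\text{so that}\qquad\chi_x=\Gamma t^{1/2}\omega\chi .
\]
Since $|\bar c_x|\le C(t^{1/2}\omega+1/t)$, we can fix $\Gamma$ so that
\[
\chi_x\ge\omega,\qquad(\bar c\chi)_x\ge\omega-Ct^{-3/2},\qquad t^{1/2}\chi+t|\chi_x|+t^{3/2}|\chi_t|\le C .
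\]
Multiply \eqref{mom} by $\chi\pi$ and the equation for $\pi$ by $\chi\psi$. Adding and integrating gives
\begin{align*}
\frac12\int\big(\chi_x\pi^2+(\bar c\chi)_x\psi^2\big)={}&\ddt\int\chi\pi\psi-\int\chi_t\pi\psi+\int(\chi\pi)_x\tau\\
&+(\gamma-1)\int\Big(\frac{\chi\psi}v\Big)_xa\zeta_x+\int\chi(\pi G-\psi r_3).
\end{align*}
Apart from the time derivative, the right side is at most $C_Mt^{-1/2}(d^{3/2}+d^2)$. By \eqref{rule},
\begin{equation}\label{acoustic}
\iint\omega(\pi^2+\psi^2)\le C_Mt_0^{-c}.
\end{equation}

\emph{Step 2: the equation for the entropy mode.} Let $\vartheta=\theta p^{-(\gamma-1)/\gamma}$, which is a function of the entropy alone. Let $\bar\vartheta$ be its value on the profile, and put $z=\vartheta-\bar\vartheta$. With $\beta(p)=p^{-(\gamma-1)/\gamma}/(\gamma C_v)$, we have
\[
z_t=\beta(p)Q-\beta(P)H .
\]
Put $j=a\theta_x-\bar a\Theta_x$, so that $\|j\|\le C_Md$, and recall that $H_1=H-(\bar a\Theta_x)_x$. Then
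\[
z_t=(\beta(p)j)_x+g_3+g_4+\beta(p)f,
\]
where
\[
g_3=-\beta'(p)p_xj+\beta(p)\Big(\frac{\mu u_x^2}v-H_1\Big),\qquad g_4=(\beta(p)-\beta(P))H .
\]
These terms satisfy
\[
\|g_3\|_{L^1}\le C_Md^2,\qquad |g_4|\le C_M(\omega+\mathfrak e)|\pi| .
\]

In the variables $(\vartheta,p)$ we can write $a\theta_x=A_1(\vartheta,p)\vartheta_x+A_2(\vartheta,p)p_x$, with $A_1,A_2$ smooth and $A_1>0$. Set $a_i=\beta(P)A_i(\bar\vartheta,P)$. These functions depend only on the profile, and
\[
c\le a_1\le C,\qquad |a_2|+t^{1/2}|(a_2)_x|+t|(a_2)_t|\le C .
\]
In the Taylor expansion of $\beta(p)j$, the term $\beta(P)\,\partial_\vartheta A_1\,\bar\vartheta_xz$ equals $(a_1)_xz$ up to $O(|P_x||z|)$. Hence
\[
\beta(p)j=(a_1z)_x+a_2\pi_x+O_M\big(|\tZ||\tZ_x|+|\bZ_x||\tZ|^2\big)+O_M\big(|\bZ_x||\pi|+|P_x||\tZ|\big),
\]
where $O_M$ allows constants depending on $M$. Call the two remainders $g_1$ and $g_2$. We obtain
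\begin{equation}\label{zeq}
z_t=(a_1z)_{xx}+(a_2\pi_x)_x+(g_1+g_2)_x+g_3+g_4+\beta(p)f,
\end{equation}
with
\[
\|g_1\|_{L^1}\le C_Md,\qquad |g_2|\le C_M(\omega^{1/2}|\pi|+t^{-1}|\tZ|).
\]

\emph{Step 3: the dual problem.} Let $X_z=\iint\omega z^2$, and solve
\[
\varphi_t+a_1\varphi_{xx}=-\omega z\quad\text{on }I\times\R,\qquad\varphi(t_1)=0 .
\]
The source has Gaussian decay in $x$, which justifies the weighted computations below. We claim that
\begin{equation}\label{dual}
\begin{gathered}
\sup_I\big(\|\varphi\|^2+t^{1/2}\|\varphi\|_\infty^2+t\|\varphi_x\|^2\big)+\iint\omega\varphi^2\le CX_z,\\
\int_I\big(\|\varphi_x\|^2+t^{1/2}\|\varphi_x\|_\infty^2+t\|\varphi_{xx}\|^2+t\|\varphi_t\|^2\big)dt\le CX_z .
\end{gathered}
\end{equation}

Let $m=t+\epsilon x^2$, and test the equation with $(m\varphi_x)_x$. This gives
\[
-\frac12\ddt\int m\varphi_x^2+\frac12\|\varphi_x\|^2+\int a_1m\varphi_{xx}^2
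=-\int a_1m_x\varphi_x\varphi_{xx}-\int\omega z\,(m\varphi_x)_x .
\]
We have $m_x^2\le4\epsilon m$ and $m\omega\le C$. For a small fixed $\epsilon$, integration backward from $t_1$ yields
\[
\sup_I\int(t+x^2)\varphi_x^2+\int_I\big(\|\varphi_x\|^2+t\|\varphi_{xx}\|^2\big)dt\le CX_z .
\]
Hardy's inequality $\|\varphi\|\le2\|x\varphi_x\|$, interpolation and the equation now give all of \eqref{dual} except the bound on $\iint\omega\varphi^2$.

For that bound, put $\varrho=t/(t+x^2)$, so that $\varrho_t=x^2/(t+x^2)^2$. Since
\[
\partial_x\frac{x}{t+x^2}=\frac1{t+x^2}-2\varrho_t,
\]
integration by parts in $x$ gives
\[
\int\frac{\varphi^2}{t+x^2}\le3\int\varrho_t\varphi^2+\|\varphi_x\|^2 .
\]
Integration by parts in $t$ gives
\[
\iint\varrho_t\varphi^2\le2\iint\varrho|\varphi\varphi_t|\le2\Big(\iint\frac{\varphi^2}{t+x^2}\Big)^{1/2}\Big(\int_It\|\varphi_t\|^2dt\Big)^{1/2}.
\]
Since $\omega\le C/(t+x^2)$, the proof of \eqref{dual} is complete.

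\emph{Step 4: conclusion.} Testing \eqref{zeq} with $\varphi$, we find
\[
X_z=\int z\varphi\Big|_{t=t_0}-\iint(a_2\pi_x+g_1+g_2)\varphi_x+\iint\big(g_3+g_4+\beta(p)f\big)\varphi .
\]
The first term is at most $CX_z^{1/2}$, with $C$ independent of $M$. We show that all the others are $o(1)X_z^{1/2}$. By \eqref{dual} and \eqref{force},
\begin{align*}
\iint\big(|g_1\varphi_x|+|g_3\varphi|\big)&\le C_M\Big[\Big(\int_It^{-1/2}d^2dt\Big)^{1/2}+\int_It^{-1/4}d^2dt\Big]X_z^{1/2},\\
\iint\big(|g_2\varphi_x|+|g_4\varphi|\big)&\le C_M\Big[\Big(\iint\omega\pi^2\Big)^{1/2}+t_0^{-1/2}\Big]X_z^{1/2},\\
\iint|f\varphi|&\le C_M\varepsilon_M\Big(\iint v_x^2\varphi^2\Big)^{1/2}\le C_M\varepsilon_MX_z^{1/2}.
\end{align*}
In the last line we used $v_x^2\le C(\phi_x^2+\omega+t^{-2})$. The brackets are $o(1)$ by \eqref{rule} and \eqref{acoustic}.

For the linear term containing $\pi_x$, substitute \eqref{mom} and integrate by parts:
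\[
-\iint a_2\pi_x\varphi_x=-\int a_2\psi\varphi_x\Big|_{t=t_0}
+\iint\big((a_2\psi)_x\varphi_t-(a_2)_t\psi\varphi_x+\tau(a_2\varphi_x)_x+a_2G\varphi_x\big).
\]
By \eqref{dbound} and \eqref{dual}, this is bounded in absolute value by
\[
C_M\Big[t_0^{-1/2}+\Big(\int_It^{-1}d^2dt\Big)^{1/2}\Big]X_z^{1/2}=o(1)X_z^{1/2}.
\]
Hence $X_z\le C$.

Finally, $(v,\theta)\mapsto(\vartheta,p)$ is a diffeomorphism. Separating the cases $|\tZ|\le1/(2A)$ and $|\tZ|>1/(2A)$ gives
\[
|\tZ|^2\le C(z^2+\pi^2+\psi^2+|\tZ|^4).
\]
Together with \eqref{quartic} and \eqref{acoustic}, this proves $X\le C$.
\end{proof}

\end{document}
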